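\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{Statement}{Statement}
\newtheorem{Proposition}[Statement]{Proposition}
\newtheorem{Theorem}[Statement]{Theorem}
\newtheorem{Conjecture}[Statement]{Conjecture}
\newtheorem{Question}[Statement]{Question}
\newtheorem{Claim}[Statement]{Claim}
\newtheorem{Lemma}[Statement]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{Factorizing matroids into rainbow bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
H\"orsch, Kaiser and Kriesell conjectured that a matroid which is the disjoint union of $k\geq 3$ bases can be factorized into $k$ rainbow bases whenever its ground set is partitioned into classes of size at most 2. They showed that it can be covered by about $5k/2$ rainbow bases.

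We first prove their conjecture for all $k\geq 7$. For the four remaining values, we show that 7 rainbow bases cover the matroid if $k\in\{4,5,6\}$, and that 9 do so if $k=3$.

We then replace the partition by an arbitrary second matroid. We show that if a set can be covered by $k$ independent sets of one matroid and by $\ell$ independent sets of another, where $k\geq 5\ell-1$, then it can be partitioned into $k$ common independent sets. This proves a conjecture of Aharoni and Berger in this range. In particular, a factorization into $k$ rainbow bases exists whenever all classes have size at most $(k+1)/5$.
\end{abstract}

\section{Introduction}
The subject of this article is the partition of a matroid into bases that are also independent in a second matroid. Terminology not explained here is collected in Section \ref{prelim}.

A \emph{$k$-base matroid} is a matroid whose ground set can be partitioned into $k$ bases, and such a partition is a \emph{factorization}. Suppose that a further partition $\mathcal P$ of the ground set is given. A set is \emph{rainbow} if it has at most one element in each class of $\mathcal P$, and $\mathcal P$ is \emph{$p$-bounded} if no class has more than $p$ elements.

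A factorization into $k$ rainbow bases can only exist if $\mathcal P$ is $k$-bounded. This condition is not sufficient, as the cycle matroid of $K_4$ with its three perfect matchings shows. B\'erczi and Schwarcz \cite{bs} proved that the corresponding decision problem is intractable. H\"orsch, Kaiser and Kriesell \cite{hkk} showed that it is NP-hard for graphic matroids and every $k\geq2$; the case $k=2$ is also due to B\'erczi, Cs\'aji and Kir\'aly \cite{bck}. The negative instances in \cite{hkk} have classes of size exactly $k$, which led its authors to the following two conjectures.

\begin{Conjecture}[\cite{hkk}]\label{conjall}
Every $k$-base matroid with a $(k-1)$-bounded partition of its ground set has a factorization into rainbow bases.
\end{Conjecture}

\begin{Conjecture}[\cite{hkk}]\label{conjtwo}
For $k\geq3$, every $k$-base matroid with a 2-bounded partition of its ground set has a factorization into rainbow bases.
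\end{Conjecture}

Toward Conjecture \ref{conjtwo}, they proved that the ground set can be covered by $5\alpha+4\beta$ rainbow bases if $k=2\alpha+\beta\geq4$, and by 13 rainbow bases if $k=3$. As a much weaker statement, they also conjectured that for some $k$, there is always a factorization in which one basis is rainbow.

These problems belong to a more general one. Let $\chi(M)$ be the least number of independent sets covering a loopless matroid $M$. For two such matroids on the same ground set, let $\chi(M,N)$ be the least number of common independent sets covering it. The following conjecture of Aharoni and Berger, see \cite{ab,abz}, implies both conjectures above.

\begin{Conjecture}\label{conjab}
If $\chi(M)\geq\chi(N)$, then $\chi(M,N)\leq\max\{\chi(M),\chi(N)+1\}$.
\end{Conjecture}

It holds if both matroids are strongly base orderable, by a theorem of Davies and McDiarmid \cite{dm}. For arbitrary matroids, Aharoni and Berger \cite{ab} proved $\chi(M,N)\leq2\max\{\chi(M),\chi(N)\}$, and Berger and Guo \cite{bg} improved this to $\chi(M)+\chi(N)$. Arndt, Moseley, Pruhs and Zlatin \cite{ampz} obtained $\chi(M)+\chi(N)-1$ when $N$ is a partition matroid. In the setting of Conjecture \ref{conjtwo}, this gives a cover by $k+1$ rainbow independent sets and hence, by a lemma in \cite{hkk}, a cover by $2k+2$ rainbow bases for $k\geq4$. There are also asymptotic results. Montgomery and Sauermann \cite{ms} proved one for Rota's basis conjecture, and Arndt, Moseley, Pruhs, Swamy and Zlatin \cite{ampsz} showed that $\chi(M,N)\leq(1+o(1))\chi(M)$ if $\chi(M)\geq\chi(N)$ and $\chi(M)$ grows faster than the logarithm of the number of elements. None of these bounds for arbitrary matroids yields a factorization, and to our knowledge, Conjecture \ref{conjtwo} has been open for every value of $k$.

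Our first contribution is the following result.

\begin{Theorem}\label{two}
Let $M$ be a $k$-base matroid with $k\geq4$ and let $\mathcal P$ be a 2-bounded partition of $E(M)$. Then $M$ has a factorization in which at least $\min\{k,2k-7\}$ bases are rainbow. In particular, Conjecture \ref{conjtwo} holds for all $k\geq7$.
\end{Theorem}

The case $k=4$ settles the weaker conjecture on a single rainbow basis. For the covering problem, we obtain the following bounds, of which the first is optimal for $k\geq7$.

\begin{Theorem}\label{cover}
Let $M$ be a $k$-base matroid and let $\mathcal P$ be a 2-bounded partition of $E(M)$. Then $E(M)$ can be covered by $\max\{k,7\}$ rainbow bases if $k\geq4$, and by 9 rainbow bases if $k=3$.
\end{Theorem}

Our second contribution concerns larger classes and, more generally, an arbitrary second matroid.

\begin{Theorem}\label{general}
Let $M$ and $N$ be loopless matroids on the same nonempty ground set such that $\chi(M)\geq5\chi(N)-1$. Then $\chi(M,N)=\chi(M)$.
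\end{Theorem}

Thus Conjecture \ref{conjab} holds as soon as the two covering numbers differ by a factor of 5. If $k$ independent sets cover a $k$-base matroid, then they form a factorization. Hence Theorem \ref{general} also gives the conclusion of Conjecture \ref{conjall} for all partitions whose classes have size at most $(k+1)/5$. We do not prove any of the three conjectures in full. In particular, Conjecture \ref{conjtwo} remains open for $k\in\{3,4,5,6\}$.

The proofs have two ingredients. The first is a fixed point argument. It shows that if the desired factorization does not exist, then some fractional factorization is optimal for a weight function that needs many distinct dual values. This is in the spirit of the topological Hall theorem of Aharoni and Haxell \cite{ah} and its matroid versions due to Aharoni and Berger \cite{ab} and to Kalai and Meshulam \cite{km}. Generic weights were used for a related purpose by Aharoni, Holzman and Jiang \cite{ahj}. The second ingredient is an upper bound on the number of dual values, and it is here that we use that all $k$ bases come from the same matroid. It rests on comparing two chains of sets, as in the Jordan--H\"older theorem. The resulting inequalities are related to the exchange theorem of Akrami, Liu, Raj and V\'egh \cite{alrv}.

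Section \ref{prelim} contains notation and preliminary results, and the fixed point argument is given in Section \ref{obstr}. Theorems \ref{two} and \ref{general} are proved in Section \ref{fact} and Theorem \ref{cover} in Section \ref{seccover}. Section \ref{conc} contains a further application and some open problems.

\section{Definitions and preliminaries}\label{prelim}
We fix our notation in Section \ref{nota} and recall three standard facts in Section \ref{basic}. In Section \ref{leads}, we introduce the two quantities on which all our counting is based.

\subsection{Notation}\label{nota}
All matroids are finite. We write $E(M)$ for the ground set of a matroid $M$ and $r_M$ for its rank function. Throughout, $E$ and $r$ stand for $E(M)$ and $r_M$. A set is \emph{cyclic} in a matroid if it is a union of circuits. Note that $r_N(Y)\geq|Y|/\chi(N)$ for every $Y\subseteq E(N)$. Two elements that form a class of a partition are \emph{partners}.

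We put $[k]=\{1,\ldots,k\}$. For a vector $z\in\R^E$ and $A\subseteq E$, we put $z(A)=\sum_{e\in A}z_e$. The \emph{support} of $z$ is the set of its nonzero coordinates. For $T\subseteq E$, we denote by $Q(T)\subseteq\R^E$ the convex hull of the incidence vectors of the bases of $M|T$.

A \emph{schedule} is a function $f:E\to\R\cup\{\infty\}$, and it is \emph{finite} if it does not take the value $\infty$. We write $[f\leq t]$ for $\{e\in E:f(e)\leq t\}$, and we use $[f<t]$ and $[f=t]$ in the same way. A vector $z\in\R^E_{\geq0}$ \emph{follows} $f$ if
\begin{itemize}
\item $z(A)\leq r(A)$ for all $A\subseteq E$,
\item $z([f\leq t])=r([f\leq t])$ for all $t\in\R$, and
\item $z([f=\infty])=0$.
\end{itemize}
In this case, we also have $z([f<t])=r([f<t])$, so $z([f=t])$ is an integer for every $t$.

\subsection{Basic matroid properties}\label{basic}
The classical theorems used in this section can be found in \cite{schrijver}.

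\begin{Proposition}\label{greedy}
Let $f$ be a schedule and let $T$ be the set on which it is finite. If $z$ minimizes $\sum_{e\in T}f(e)z_e$ over $Q(T)$, then $z$ follows $f$.
\end{Proposition}
\begin{proof}
The vector $z$ is a convex combination of bases of $M|T$ of minimum weight. By the greedy algorithm, each of them has exactly $r([f\leq t])$ elements in $[f\leq t]$.
\end{proof}

\begin{Proposition}\label{union}
Let $M$ be a $k$-base matroid and let $x^1,\ldots,x^k\in Q(E)$ sum to the all-ones vector. Then $M$ has a factorization $(B_1,\ldots,B_k)$ such that $B_i$ is contained in the support of $x^i$ for every $i\in[k]$.
\end{Proposition}
\begin{proof}
Let $S_i$ be the support of $x^i$. For all $A\subseteq E$, we have $|A|=\sum_ix^i(A\cap S_i)\leq\sum_ir(A\cap S_i)$. By the matroid union theorem, $E$ is the union of independent sets $B_i\subseteq S_i$. As $|E|=k\,r(E)$, these sets are disjoint bases.
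\end{proof}

The next fact is also used in \cite{hkk}.

\begin{Proposition}\label{onebasis}
Every 2-base matroid with a 2-bounded partition of its ground set has a rainbow basis.
\end{Proposition}
\begin{proof}
The vector with all entries $\frac12$ lies in the independence polytopes of both the matroid and the partition matroid. By Edmonds' theorem on the intersection of two matroid polytopes, some rainbow independent set contains at least half of the elements.
\end{proof}

\subsection{Leads and lags}\label{leads}
Let $f$ and $g$ be schedules and let $t\in\R$. With $F=[f<t]$, $F'=[f\leq t]$, $G=[g<t]$ and $G'=[g\leq t]$, we define
\begin{align*}
a_t(f,g)&=r(F'\cup G')-r(F\cup G'),\\
b_t(f,g)&=\big(r(F')-r(F)\big)-\big(r(F'\cup G)-r(F\cup G)\big).
\end{align*}
Both numbers are nonnegative integers, and they vanish unless $t$ is a value of $f$. Think of $t$ as time. Of the rank that $f$ gains at time $t$, the \emph{lead} $a_t(f,g)$ is the part that $g$ has not yet reached, and the \emph{lag} $b_t(f,g)$ is the part that $g$ reached earlier.

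\begin{Proposition}\label{ll}
Let $f$ and $g$ be schedules and let $t\in\R$.
\begin{enumerate}[(a)]
\item If $g$ is finite, then $\sum_sa_s(f,g)=\sum_sb_s(g,f)$.
\item Let $D=\{e:f(e)=t<g(e)\}$. Then $a_t(f,g)\leq|D|$. If $z$ follows $f$, then $a_t(f,g)\leq z(D)$.
\item Let $D=\{e:g(e)<t=f(e)\}$. Then $b_t(f,g)\geq r(F\cup D)-r(F)$. If $z$ follows $f$, then $r(F\cup D)-r(F)\geq z(D)$.
\item If $h$ is a schedule with $h\leq f$ and $h\leq g$, then
$$b_t(f,h)\leq b_t(g,h)+a_t(f,g)+b_t(f,g).$$
\end{enumerate}
\end{Proposition}
\begin{proof}
For $(a)$, consider the step function $s\mapsto r([f\leq s]\cup[g\leq s])-r([g\leq s])$. It vanishes for all sufficiently small and all sufficiently large $s$, and its jump at $s$ is $a_s(f,g)-b_s(g,f)$.

For $(b)$, we have $F'-D\subseteq F\cup G'$ and $(F\cup G')\cup D=F'\cup G'$. Submodularity yields $a_t(f,g)\leq r(F')-r(F'-D)$. This is at most $|D|$. If $z$ follows $f$, it is also at most $z(F')-z(F'-D)=z(D)$.

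For $(c)$, the sets $F'$ and $F\cup G$ have union $F'\cup G$ and intersection $F\cup D$, so submodularity gives the first inequality. The second holds because $r(F\cup D)\geq z(F\cup D)$ and $r(F)=z(F)$.

For $(d)$, let $H=[h<t]$, so that $F\cup G\subseteq H$. Expanding the definitions, we find that the right-hand side minus the left-hand side equals
$$b_t(g,f)+\big(r(F'\cup G')-r(F'\cup G)\big)-\big(r(H\cup G')-r(H\cup F')\big).$$
This is nonnegative, as submodularity and monotonicity give
$$r(F'\cup G')-r(F'\cup G)\geq r(H\cup F'\cup G')-r(H\cup F')\geq r(H\cup G')-r(H\cup F').\qedhere$$
\end{proof}

\section{Obstructions to factorization}\label{obstr}
In this section, we derive a certificate from the nonexistence of a factorization. Section \ref{fix} contains a lemma on arbitrary polytopes, which we apply to fractional factorizations in Section \ref{levels}.

\subsection{A fixed point lemma}\label{fix}

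\begin{Lemma}\label{fixed}
Let $N$ be a matroid on a set $\Omega$ and let $P\subseteq\R^\Omega_{\geq0}$ be a nonempty polytope. Suppose that no point of $P$ has a support that is independent in $N$. Then there are a point $x\in P$, a nonempty cyclic set $Y$ of $N$ and a vector $w\in\R^\Omega_{\geq0}$ with support $Y$ such that
\begin{enumerate}[(i)]
\item $x$ is positive on $Y$,
\item $w\cdot x\leq w\cdot z$ for all $z\in P$,
\item $w$ is not a linear combination of $r_N(Y)$ or fewer incidence vectors of subsets of $Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We first choose a vector $u_Y\in\R^\Omega_{\geq0}$ with support $Y$ for every cyclic set $Y$, proceeding by increasing size and starting with $u_\emptyset=0$. For $Y\neq\emptyset$, let $U_Y$ consist of the incidence vectors of all subsets of $Y$ and the vectors $u_{Y'}$ for all cyclic $Y'\subsetneq Y$. Finitely many proper subspaces do not cover the open positive orthant of $\R^Y$. We can therefore choose $u_Y$ so that it is not a linear combination of fewer than $|Y|$ vectors of $U_Y$.

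For $z\in P$ and $\theta>0$, let $Y(z,\theta)$ be the union of all circuits of $N$ contained in $\{\omega\in\Omega:z_\omega>\theta\}$, and put
$$W(z)=\int_0^\infty u_{Y(z,\theta)}\,d\theta.$$
If $z$ and $z'$ differ by at most $\varepsilon$ in each coordinate, then $Y(z,\theta)=Y(z',\theta)$ for all $\theta$ outside a set of measure at most $\varepsilon|\Omega|$. Hence $W$ is continuous.

We now use a standard argument for variational inequalities, see \cite{hs}. The map that sends $z\in P$ to the point of $P$ nearest to $z-W(z)$ is continuous, so it has a fixed point $x$ by Brouwer's theorem. Let $w=W(x)$. As $x$ is the point of $P$ nearest to $x-w$, we have $w\cdot(z-x)\geq0$ for all $z\in P$. This is $(ii)$.

Let $Y$ be the union of all circuits contained in the support of $x$. Then $Y$ is nonempty by assumption, and $(i)$ holds. The sets $Y(x,\theta)$ form a chain and equal $Y$ for small $\theta$. Thus
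$$w=\mu_1u_{Y_1}+\cdots+\mu_du_{Y_d}$$
for some positive numbers $\mu_1,\ldots,\mu_d$ and cyclic sets $\emptyset=Y_0\subsetneq Y_1\subsetneq\cdots\subsetneq Y_d=Y$. In particular, the support of $w$ is $Y$. Every element of $Y_s-Y_{s-1}$ lies in a circuit contained in $Y_s$, so the nullity $|Y_s|-r_N(Y_s)$ increases strictly with $s$. It follows that $d\leq|Y|-r_N(Y)$.

If $(iii)$ failed, then $u_Y$ would be a linear combination of at most $r_N(Y)+d-1<|Y|$ vectors of $U_Y$, contrary to its choice.
\end{proof}

\subsection{Level systems}\label{levels}
Let $M$ be a $k$-base matroid and let $T_1,\ldots,T_k\subseteq E$. A factorization $(B_1,\ldots,B_k)$ \emph{respects} $(T_1,\ldots,T_k)$ if $B_i\subseteq T_i$ for all $i\in[k]$. A \emph{level system} for $(T_1,\ldots,T_k)$ consists of vectors $x^1,\ldots,x^k\in\R^E_{\geq0}$ and schedules $\lambda_0,\lambda_1,\ldots,\lambda_k$ with the following properties:
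\begin{itemize}
\item $x^1+\cdots+x^k$ is the all-ones vector,
\item $\lambda_0$ is finite, and for $i\in[k]$, we have $\lambda_i\geq\lambda_0$ and $[\lambda_i=\infty]=E-T_i$,
\item $x^i$ follows $\lambda_i$ for all $i\in[k]$,
\item $x^i_e>0$ whenever $\lambda_0(e)<\lambda_i(e)<\infty$.
\end{itemize}
We call $(e,i)\in E\times[k]$ a \emph{delay} if $\lambda_0(e)<\lambda_i(e)<\infty$. It \emph{starts} at $\lambda_0(e)$ and \emph{ends} at $\lambda_i(e)$. A real number at which some delay starts or ends is a \emph{level}.

\begin{Lemma}\label{main}
Let $M$ be a $k$-base matroid with a factorization that respects $(T_1,\ldots,T_k)$, and let $N$ be a matroid on $E\times[k]$. Then at least one of the following holds:
\begin{enumerate}[(a)]
\item Some factorization $(B_1,\ldots,B_k)$ respects $(T_1,\ldots,T_k)$ and is such that $\{(e,i):e\in B_i\}$ is independent in $N$.
\item Some level system for $(T_1,\ldots,T_k)$ has more than $r_N(Y)$ levels, where its set of delays $Y$ is nonempty and cyclic in $N$.
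\end{enumerate}
\end{Lemma}
\begin{proof}
Let $P\subseteq\R^{E\times[k]}$ be the polytope of all $(x^1,\ldots,x^k)\in Q(T_1)\times\cdots\times Q(T_k)$ whose sum is the all-ones vector. It is nonempty, and $Q(T_i)\subseteq Q(E)$ as $T_i$ contains a basis. If the support of some point of $P$ is independent in $N$, then $(a)$ holds by Proposition \ref{union}. Otherwise, let $x=(x^1,\ldots,x^k)$, $Y$ and $w=(w^1,\ldots,w^k)$ be given by Lemma \ref{fixed}.

Since $x$ minimizes $w$ over $P$, linear programming duality provides multipliers $\lambda_0(e)$ for the equations $\sum_ix^i_e=1$ such that, for each $i\in[k]$, the vector $x^i$ minimizes $\lambda_0+w^i$ over $Q(T_i)$. Let $\lambda_i$ be equal to $\lambda_0+w^i$ on $T_i$ and to $\infty$ elsewhere. By Proposition \ref{greedy}, $x^i$ follows $\lambda_i$. For $(e,i)\in Y$, we have $x^i_e>0$ and so $e\in T_i$. We thus have a level system whose set of delays is $Y$.

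Let $t_1<\cdots<t_m$ be its levels. For $s\in[m-1]$, let $c_s$ be the incidence vector of $\{(e,i)\in Y:\lambda_0(e)\leq t_s<\lambda_i(e)\}$. Then $w=\sum_{s=1}^{m-1}(t_{s+1}-t_s)c_s$. By Lemma \ref{fixed} $(iii)$, we obtain $m-1>r_N(Y)$, so $(b)$ holds.
\end{proof}

\section{Factorization}\label{fact}
In view of Lemma \ref{main}, it remains to show that a level system has few levels compared with its number of delays. In Section \ref{sectwo}, we do so when all delays have the same second coordinate, and we deduce Theorem \ref{two}. In Section \ref{secgen}, we allow arbitrary delays and deduce Theorem \ref{general}.

\subsection{The proof of Theorem \ref{two}}\label{sectwo}
The following lemma lets us repair one basis of a factorization while the others stay inside prescribed sets.

\begin{Lemma}\label{repair}
Let $M$ be a $k$-base matroid with a factorization that respects $(T_1,\ldots,T_{k-1},E)$, and suppose that every element lies in at least $q$ of the sets $T_1,\ldots,T_{k-1}$. Let $N$ be a loopless matroid on $E$ with $q\geq2\chi(N)-1$. Then $M$ has a factorization $(B_1,\ldots,B_k)$ that respects $(T_1,\ldots,T_{k-1},E)$ and in which $B_k$ is independent in $N$.
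\end{Lemma}
\begin{proof}
We apply Lemma \ref{main} to the matroid on $E\times[k]$ that is a copy of $N$ on $E\times\{k\}$ and has all other elements as coloops. Suppose that outcome $(b)$ occurs. The set of delays is cyclic, so it is of the form $Y\times\{k\}$ for some $Y\subseteq E$, and the number $m$ of levels exceeds $r_N(Y)$. For $j<k$, the schedule $\lambda_j$ agrees with $\lambda_0$ on $T_j$. We write $y=x^k$ and, for $t\in\R$,
$$I_t=Y\cap[\lambda_0=t],\qquad O_t=Y\cap[\lambda_k=t].$$

\begin{Claim}\label{ceil}
The sums $\sum_t\lceil y(I_t)\rceil$ and $\sum_t\lceil y(O_t)\rceil$ have a common value $S$, and $m\leq2S$.
\end{Claim}
\begin{proof}
The set $[\lambda_k=t]$ arises from $[\lambda_0=t]$ by removing $I_t$ and adding $O_t$. Both $y([\lambda_k=t])$ and
$$y([\lambda_0=t])=|[\lambda_0=t]|-\sum_{j<k}x^j([\lambda_j=t])$$
are integers. Hence $y(I_t)$ and $y(O_t)$ have the same fractional part. As $\sum_ty(I_t)=y(Y)=\sum_ty(O_t)$, the two sums agree. Since $y$ is positive on $Y$, every level contributes at least 1 to one of them.
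\end{proof}

\begin{Claim}\label{budget}
$(q+1)S\leq|Y|$.
\end{Claim}
\begin{proof}
Fix $t\in\R$. By Proposition \ref{ll} $(b)$, we have $a_t(\lambda_j,\lambda_k)\leq x^j(I_t)$ for $j<k$. Further, $\sum_{j<k}x^j(I_t)=|I_t|-y(I_t)$. As leads are integers, we obtain
\begin{equation}\label{eqlead}
\sum_{j<k}a_t(\lambda_j,\lambda_k)\leq|I_t|-\lceil y(I_t)\rceil.
\end{equation}

Next, let $J$ be a maximal subset of $O_t$ that is independent in $M/[\lambda_k<t]$. The second part of Proposition \ref{ll} $(c)$, applied to $\lambda_k$ and $\lambda_0$, gives $|J|\geq y(O_t)$. For $j<k$, we have $\{e:\lambda_j(e)<t=\lambda_k(e)\}=O_t\cap T_j$, so the first part gives $b_t(\lambda_k,\lambda_j)\geq|J\cap T_j|$. This yields
\begin{equation}\label{eqlag}
\sum_{j<k}b_t(\lambda_k,\lambda_j)\geq q|J|\geq q\lceil y(O_t)\rceil.
\end{equation}

We now sum \eqref{eqlead} and \eqref{eqlag} over all $t$. As $\lambda_k$ is finite, the two left-hand sides become equal by Proposition \ref{ll} $(a)$. Hence $qS\leq|Y|-S$.
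\end{proof}

By Claims \ref{ceil} and \ref{budget}, we have $m\leq2|Y|/(q+1)\leq|Y|/\chi(N)\leq r_N(Y)$, a contradiction. So outcome $(a)$ occurs, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Choose a factorization $(B_1,\ldots,B_k)$ in which the number $\rho$ of rainbow bases is maximum, and label it so that $B_1,\ldots,B_\rho$ are rainbow. Suppose that $\rho\leq k-1$ and $\rho\leq2k-8$.

We define rainbow sets $T_j\supseteq B_j$ for $j\in[\rho]$. An element without a partner is put into all of them. Now consider partners $e$ and $e'$. Each of them lies in at most one of $B_1,\ldots,B_\rho$, and none of these bases contains both. We can thus partition $[\rho]$ into sets $J_e$ and $J_{e'}$ of size at least $\lfloor\rho/2\rfloor$ such that, for $j\in[\rho]$, $e\in B_j$ implies $j\in J_e$ and $e'\in B_j$ implies $j\in J_{e'}$. We put $e$ into $T_j$ for $j\in J_e$, and $e'$ into $T_j$ for $j\in J_{e'}$. Finally, let $T_j=E$ for $\rho<j<k$.

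The number of sets among $T_1,\ldots,T_{k-1}$ that contain a given element is at least
$$\lfloor\rho/2\rfloor+(k-1-\rho)=k-1-\lceil\rho/2\rceil\geq3.$$
The rainbow sets are the independent sets of a matroid $N$ with $\chi(N)\leq2$. Lemma \ref{repair} with $q=3$ therefore gives a factorization whose first $\rho$ bases and whose last basis are rainbow. This contradicts the choice of $\rho$.
\end{proof}

\subsection{The proof of Theorem \ref{general}}\label{secgen}
For an arbitrary second matroid, we treat all $k$ bases at the same time. This requires the following estimate.

\begin{Lemma}\label{count}
Let $M$ be a $k$-base matroid with $k\geq2$. A level system for $(E,\ldots,E)$ whose set of delays is $Y$ has at most $5|Y|/(k+1)$ levels.
\end{Lemma}
\begin{proof}
Here all schedules are finite. For $e\in E$, let $d_e$ be the number of indices $i$ with $(e,i)\in Y$, and let $\xi_e$ be the sum of $x^i_e$ over these indices. Then $\xi_e\leq1$ and $\sum_ed_e=|Y|$. Put $\xi=\sum_e\xi_e$. By Proposition \ref{ll} $(a)$, we may define
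$$L=\sum_t\sum_{i\neq j}a_t(\lambda_i,\lambda_j)=\sum_t\sum_{i\neq j}b_t(\lambda_i,\lambda_j),$$
where the inner sums range over all ordered pairs of distinct elements of $[k]$.

\begin{Claim}\label{mass}
$L\leq|Y|-\xi$ and $(k+1)\xi\leq2|Y|$.
\end{Claim}
\begin{proof}
If $i,j\in[k]$ and $\lambda_j(e)>\lambda_i(e)$, then $(e,j)\in Y$ and $j\neq i$. By Proposition \ref{ll} $(b)$, this yields
$$L\leq\sum_e\sum_{i\in[k]}x^i_e\,|\{j\in[k]:\lambda_j(e)>\lambda_i(e)\}|\leq\sum_e(d_e-\xi_e)=|Y|-\xi.$$
If $(e,i)\in Y$ and $(e,j)\notin Y$, then $\lambda_j(e)<\lambda_i(e)$. By Proposition \ref{ll} $(c)$, this yields
$$L\geq\sum_e\sum_{i\in[k]}x^i_e\,|\{j\in[k]:\lambda_j(e)<\lambda_i(e)\}|\geq\sum_e(k-d_e)\xi_e\geq k\xi-|Y|.$$
Comparing the two bounds gives the second inequality of the claim.
\end{proof}

Let $m_1$ be the number of levels at which some delay ends, and let $m_2$ be the number of remaining levels.

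\begin{Claim}\label{ends}
$km_1\leq3|Y|-2\xi$.
\end{Claim}
\begin{proof}
Suppose that the delay $(e,i)$ ends at $t$. Proposition \ref{ll} $(c)$ gives $b_t(\lambda_i,\lambda_0)\geq x^i_e>0$, and so $b_t(\lambda_i,\lambda_0)\geq1$. By Proposition \ref{ll} $(d)$, every $j\in[k]-\{i\}$ satisfies
$$b_t(\lambda_j,\lambda_0)+a_t(\lambda_i,\lambda_j)+b_t(\lambda_i,\lambda_j)\geq1.$$
We add up these $k$ inequalities, using one delay for each of the $m_1$ levels. As leads and lags are nonnegative, we obtain
$$km_1\leq\sum_{j\in[k]}\sum_tb_t(\lambda_j,\lambda_0)+2L.$$
By Proposition \ref{ll} $(a)$ and $(b)$, we have
$$\sum_tb_t(\lambda_j,\lambda_0)=\sum_ta_t(\lambda_0,\lambda_j)\leq|\{e:(e,j)\in Y\}|.$$
Hence $km_1\leq|Y|+2L$, and Claim \ref{mass} completes the proof.
\end{proof}

\begin{Claim}\label{starts}
$m_2\leq\xi$.
\end{Claim}
\begin{proof}
Let $t$ be a level at which no delay ends and let $A=[\lambda_0=t]$. Then $[\lambda_i=t]=\{e\in A:(e,i)\notin Y\}$ for all $i\in[k]$. It follows that
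$$\sum_{e\in A}\xi_e=|A|-\sum_{i\in[k]}x^i([\lambda_i=t])$$
is an integer. It is positive because some delay starts at $t$. The sets $A$ belonging to different levels are disjoint, so the claim follows.
\end{proof}

By Claims \ref{mass} to \ref{starts}, we have
$$m_1+m_2\leq\frac{3|Y|+(k-2)\xi}{k}\leq\frac{5k-1}{k(k+1)}\,|Y|\leq\frac{5|Y|}{k+1}.\qedhere$$
\end{proof}

We deduce a statement that is stronger than Theorem \ref{general}, as it also allows constraints that involve different bases.

\begin{Theorem}\label{strong}
Let $M$ be a $k$-base matroid and let $N$ be a loopless matroid on $E\times[k]$ with $k\geq5\chi(N)-1$. Then $M$ has a factorization $(B_1,\ldots,B_k)$ such that $\{(e,i):e\in B_i\}$ is independent in $N$.
\end{Theorem}
\begin{proof}
We may assume that $E$ is nonempty, so $k\geq4$. We apply Lemma \ref{main} with $T_1=\cdots=T_k=E$. By Lemma \ref{count}, a level system with set of delays $Y$ has at most $5|Y|/(k+1)\leq|Y|/\chi(N)\leq r_N(Y)$ levels. This excludes outcome $(b)$.
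\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Clearly $\chi(M,N)\geq\chi(M)$. Let $k=\chi(M)$, partition $E$ into independent sets $I_1,\ldots,I_k$ of $M$, and extend each $I_i$ to a basis $C_i$. For every $i\in[k]$ and $e\in C_i-I_i$, add a new element parallel to $e$. This turns $M$ into a $k$-base matroid $M'$. Let $N'$ be obtained from $N$ by adding the new elements as coloops.

The direct sum of $k$ copies of $N'$ is a matroid on $E(M')\times[k]$ that can be covered by $\chi(N)$ independent sets. By Theorem \ref{strong}, $M'$ has a factorization into $k$ bases that are independent in $N'$. Their intersections with $E$ are common independent sets of $M$ and $N$ that partition $E$.
\end{proof}

\section{Covering by rainbow bases}\label{seccover}
We now turn to Theorem \ref{cover}, where only the values $k\leq6$ need further work. The following lemma adapts a contraction argument from \cite{hkk}.

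\begin{Lemma}\label{twobases}
Let $M$ be a matroid with a 2-bounded partition of its ground set, and let $B,R,C_1,C_2$ be disjoint bases of $M$ such that $R$ is rainbow. Then $B$ can be covered by two rainbow bases.
\end{Lemma}
\begin{proof}
Let $X\subseteq B$ consist of all elements of $B$ that have a partner in $R$, together with one element of each class of size 2 that is contained in $B$. The set $(B-X)\cup R$ is rainbow and spanning. So the independent set $B-X$ extends to a rainbow basis inside it.

The sets $C_1$ and $C_2$ contain bases $C_1'$ and $C_2'$ of $M/X$. By Proposition \ref{onebasis}, the set $C_1'\cup C_2'$ contains a rainbow basis $C$ of $M/X$. The set $X$ is independent and rainbow, and the partners of its elements lie in $B\cup R$. Hence $X\cup C$ is a rainbow basis of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
For $k\geq7$, the statement follows from Theorem \ref{two}. For $k\in\{4,5,6\}$, Theorem \ref{two} gives a factorization in which at least one basis is rainbow and at most $7-k$ bases are not. By Lemma \ref{twobases}, each of the latter can be covered by two rainbow bases. In total, we use at most $k+(7-k)=7$ rainbow bases.

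Now let $k=3$ and let $(B_1,B_2,B_3)$ be a factorization. By Proposition \ref{onebasis}, there is a rainbow basis $R_i\subseteq E-B_i$ for each $i\in[3]$. We enlarge these bases to rainbow sets $T_1,T_2,T_3$ that cover $E$. Elements without a partner are added to $R_1$. For partners $e$ and $e'$, the sets $\{i:e'\notin R_i\}$ and $\{j:e\notin R_j\}$ are nonempty and their union is $[3]$. So there are distinct $i$ and $j$ with $e'\notin R_i$ and $e\notin R_j$, and we add $e$ to $R_i$ and $e'$ to $R_j$.

As $T_i$ is spanning, each of the nine independent sets $T_i\cap B_j$ extends to a basis inside $T_i$. These bases are rainbow and cover $E$.
\end{proof}

\section{Conclusion}\label{conc}
We have shown that the obvious lower bound for partitioning into common independent sets is attained when one matroid is sufficiently sparser than the other. Theorem \ref{strong} is of interest even in rank 1. Let $M$ be the uniform matroid of rank 1 on the rows of an $n\times n$ array, let $k=n$, and let $N$ be the partition matroid that groups the cells by their symbols. We obtain that the array has a Latin transversal if no symbol occurs more than $(n+1)/5$ times. Erd\H{o}s and Spencer \cite{es} proved a result of this kind by the local lemma, and the best previous bound that we know of is about $27n/256$, due to Bissacot, Fern\'andez, Procacci and Scoppola \cite{bfps}.

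The most immediate open problem is Conjecture \ref{conjtwo} for $k\in\{3,4,5,6\}$. By Theorem \ref{two}, a rainbow basis can be split off whenever $k\geq4$, so the case $k=3$ would imply all the others. For 2-bounded partitions, Lemma \ref{repair} requires $q\geq3$, and the example of $K_4$ shows that it fails for $q=1$. A positive answer to the following question would extend our proof of Conjecture \ref{conjtwo} to $k=5$ and $k=6$.

\begin{Question}
Does Lemma \ref{repair} hold for $q=2$ when $N$ is given by a 2-bounded partition?
\end{Question}

It would also be desirable to lower the factor 5 in Theorem \ref{general}, and to replace the use of Brouwer's theorem by a polynomial algorithm. Finally, our results do not address the conjecture in \cite{hkk} that a 2-base matroid with a 2-bounded partition can be covered by a bounded number of rainbow bases.

\end{document}
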